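\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\Large\bf Duality of Noncommuting Coordinates and Magnetic Fields Beyond the Planar Oscillator}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\centerline{\large\bf Abstract}
\medskip
The duality between noncommuting coordinates and a magnetic field, known for the planar oscillator, is extended to an infinite dimensional family of anharmonic potentials. This family is shown to be complete among polynomials. A polynomial potential bounded from below has a magnetic dual on the Euclidean plane if and only if, after a rotation, it is at most quadratic in $x_2$ and the coefficient of $x_2^2$ is at most quadratic in $x_1$. The dual is then explicit and holds exactly at the operator level. In every other case Gromov's non-squeezing theorem excludes all canonical transformations, whatever the dual field and potential. Finally, sharp necessary conditions are given for arbitrary smooth potentials.

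\section{Introduction}

Noncommuting coordinates and magnetic fields are closely tied, both in open string theory \cite{sw} and in the lowest Landau level. Planar quantum mechanics is the simplest setting in which one can ask whether they describe the same physics. Using 't Hooft's approach to quantisation \cite{hooft}, Banerjee \cite{ban} found that they do for an oscillator of mass $m$ and spring constant $k$. A magnetic field $B$ in the algebra of the momenta can be traded for a parameter $\theta=B/km$ in the algebra of the coordinates.

The other exact correspondences known to us also concern quadratic potentials \cite{np,scholtz,hojman}. For a general potential the Bopp shift produces higher powers of the momenta \cite{gamboa}, and a magnetic description has been obtained to first order in $\theta$ \cite{scholtz}. There are two negative results. Acatrinei \cite{aca} showed that the second order equations for the noncommuting coordinates are of lagrangian form only for quadratic potentials. Chowdhury \cite{chow} showed that a Bopp shift does not identify a representation of the noncommutative algebra with the ordinary one. Neither result excludes a change of variables that turns the hamiltonian into that of an ordinary charged particle.

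In this paper we decide when such a change of variables exists, for all polynomial potentials bounded from below. The transformation may be any smooth one, and the dual field and potential may be any smooth functions. The main idea is to compare the sizes of the canonical balls that fit below a given energy. An ordinary particle has room for large ones, because its momenta can grow while its position is confined. On the noncommutative plane the two confined coordinates are conjugate to each other, so a steep potential leaves too little room.

In section 2 we recall the oscillator and split the phase space into two commuting planes. In section 3 the anharmonic duals are constructed, classically and quantum mechanically. Section 4 derives the obstruction and applies it to smooth potentials. The classification of polynomials is completed in section 5, and section 6 contains concluding remarks.

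It remains to define the models and state the results. In the scheme of \cite{hooft,ban} one starts from first order equations with a conserved quantity $\rho$ that is bounded from below. The brackets are then chosen so that $\rho$ generates the motion. We consider the {\em noncommutative model}
\begin{equation}
\{x_i,x_j\}=\theta\epsilon_{ij},\quad \{x_i,p_j\}=\delta_{ij},\quad \{p_i,p_j\}=b\,\epsilon_{ij},\qquad
\rho=\frac{p^2}{2m}+V(x),
\label{nc}
\end{equation}
where $\theta\neq0$ and $b$ are constants. We assume $\kappa=1-\theta b\neq0$, which is the condition for the brackets to be nondegenerate. The {\em magnetic model} on the Euclidean plane is
\begin{equation}
\{Q_i,Q_j\}=0,\quad \{Q_i,\Pi_j\}=\delta_{ij},\quad \{\Pi_i,\Pi_j\}=B(Q)\epsilon_{ij},\qquad
\rho'=\frac{\Pi^2}{2m}+U(Q).
\label{mag}
\end{equation}
Throughout, $V,U,B$ are smooth and $V,U$ are bounded from below. Taking equal masses is no restriction, since $Q$ can be rescaled. The two models are called {\em dual} if a diffeomorphism of their phase spaces preserves the brackets and carries $\rho$ into $\rho'$. The magnetic model is on the Euclidean plane unless stated otherwise. On a Riemannian surface, $\Pi^2$ is formed with the metric.

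Let $w(E)$ be the Gromov width of the region $\rho\le E$. This is the supremum of $\pi r^2$ over all open balls of radius $r$ in the standard phase space $\mathbb R^4$ that embed canonically in the region. Dual models have the same $w(E)$.

\medskip\noindent
{\bf Result I.} {\em Let $V$ be a real polynomial bounded from below. The following are equivalent.
\begin{itemize}
\item[(a)] The model (\ref{nc}) has a magnetic dual.
\item[(b)] $w(E)/\sqrt E$ is unbounded as $E\to\infty$.
\item[(c)] After a rotation,
\begin{equation}
V=V_0(x_1)+V_1(x_1)\,x_2+\tfrac12 h(x_1)\,x_2^2,
\label{form}
\end{equation}
where $h$ has degree at most two.
\end{itemize}
In that case there is a dual with field $B=(b+m\theta h)/\sqrt{1+m\theta^2h}$. For every $\hbar$, the Weyl ordered hamiltonian is unitarily equivalent to a Schr\"odinger operator with this field.}

\medskip
For a general potential, let $S_V(E)$ be the area of the classically allowed region $V\le E$, and define $S_U(E)$ similarly.

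\medskip\noindent
{\bf Result II.} {\em
\begin{itemize}
\item[(i)] If (\ref{nc}) and (\ref{mag}) are dual, then $S_V(E)/\sqrt E$ and $S_U(E)/\sqrt E$ both tend to infinity with $E$.
\item[(ii)] If (\ref{nc}) is dual to a magnetic model on some Riemannian surface, then $\liminf_{E\to\infty} S_V(E)/\sqrt E>0$.
\item[(iii)] Suppose that $B$ is bounded and that, for some $\beta>2$, the ratio $U/|Q|^\beta$ lies between two positive constants at large $|Q|$. Then (\ref{mag}) is not dual to any model (\ref{nc}).
\end{itemize}
All three thresholds are sharp.}

\section{The oscillator duality revisited}

The first order equations generated by (\ref{nc}) are
\begin{equation}
\dot x_i=\frac{p_i}{m}+\theta\epsilon_{ij}\partial_jV,\qquad
\dot p_i=-\partial_iV+\frac bm\epsilon_{ij}p_j .
\end{equation}
Eliminating the momenta gives the known equation \cite{dh,aca,delduc}
\begin{equation}
m\ddot x_i=-\kappa\,\partial_iV+b\,\epsilon_{ij}\dot x_j+m\theta\,\epsilon_{ij}(\partial_j\partial_lV)\,\dot x_l .
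\label{eom}
\end{equation}
For $b=0$ and $V=kx^2/2$ this is the equation of an oscillator in the field $B=m\theta k$. Its frequencies obey
\begin{equation}
\omega_+\omega_-=\frac km,\qquad \omega_+^2+\omega_-^2=\frac{2k}{m}+\theta^2k^2 .
\label{freq}
\end{equation}
The two descriptions in \cite{ban} thus have positive quadratic hamiltonians with the same frequencies. Each is linearly and canonically equivalent to the same pair of chiral oscillators, so they are dual in the present sense.

The last term in (\ref{eom}) is a Lorentz force only if the Hessian of $V$ is everywhere proportional to the identity. This forces $V$ to be an isotropic quadratic plus a linear function. Any wider duality must therefore use new position variables.

To find them we use the standard splitting of the algebra into two commuting planes (see, for instance, \cite{np}). With $y_i=x_i+\theta\epsilon_{ij}p_j$,
\begin{equation}
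\{x_1,x_2\}=\theta,\quad \{y_1,y_2\}=-\theta\kappa,\quad \{x_i,y_j\}=0,\qquad
\rho=\frac{(x-y)^2}{2m\theta^2}+V(x).
\label{xy}
\end{equation}
One coordinate from each plane gives a commuting pair. Note also that a simultaneous rotation of $x$ and $p$ preserves the form of (\ref{nc}).

\section{Duality in the presence of an anharmonic potential}

Let $V$ have the form (\ref{form}), with arbitrary smooth coefficients. Since $V$ is bounded from below, $h\ge0$. Choose the commuting pair
\begin{equation}
u=x_1,\qquad v=y_2=x_2-\theta p_1,
\end{equation}
which is an asymmetric Bopp shift. The nonvanishing brackets among $u,v,p_1,p_2$ are
\begin{equation}
\{u,p_1\}=1,\qquad \{v,p_2\}=\kappa,\qquad \{p_1,p_2\}=b .
\label{uv}
\end{equation}
Define
\begin{equation}
n(u)=\sqrt{1+m\theta^2h(u)},\qquad W(u,v)=V_1(u)+h(u)\,v .
\end{equation}
The expansion of $V(u,v+\theta p_1)$ stops at second order, so that
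\begin{equation}
\rho=\frac1{2m}\left(n^2p_1^2+2m\theta\,Wp_1+p_2^2\right)+V(u,v).
\label{rhouv}
\end{equation}
The metric in this kinetic term is flat, because $n$ depends only on $u$. We therefore set
\begin{equation}
Q_1=\int_0^u\frac{du'}{n(u')},\qquad Q_2=\frac v\kappa,\qquad
\Pi_1=np_1+\frac{m\theta W}{n},\qquad \Pi_2=p_2 .
\label{map}
\end{equation}
From (\ref{uv}) one finds $\{Q_1,Q_2\}=0$, $\{Q_i,\Pi_j\}=\delta_{ij}$ and $\{\Pi_1,\Pi_2\}=nb+\kappa m\theta h/n$. Simplifying the last bracket, and completing the square in (\ref{rhouv}), we obtain the model (\ref{mag}) with
\begin{equation}
B=\frac{b+m\theta h(u)}{n(u)},\qquad U=V(u,v)-\frac{m\theta^2W(u,v)^2}{2n(u)^2}.
\label{BU}
\end{equation}
Here $U\ge\inf V$, since $U$ is the value of $\rho$ at $\Pi=0$.

The relations (\ref{map}) can be solved smoothly for $u,v,p_2,p_1$ in turn. They thus define a diffeomorphism onto the phase space over $I\times\mathbb R$, where $I$ is the range of $Q_1$. A nonzero polynomial $h\ge0$ has even degree, which leaves two cases.
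\begin{itemize}
\item If $\deg h\le2$ (including $h=0$), the integral for $Q_1$ diverges at both ends and the dual lives on the whole plane. This proves that (c) implies (a).
\item If $\deg h\ge4$, the integral converges and the dual lives on a flat strip of finite width $L=\int_{-\infty}^{\infty}du/n$.
\end{itemize}

We now quantise the first case, for polynomial $V$. On $L^2(\mathbb R^2,du\,dv)$ the algebra is represented by
\begin{equation}
\hat p_1=-i\hbar\partial_u,\quad \hat p_2=-i\hbar\kappa\partial_v-bu,\quad
\hat x_1=u,\quad \hat x_2=v+\theta\hat p_1 .
\end{equation}
The potential is Weyl ordered in $\hat x_1,\hat x_2$, as prescribed by the Moyal product. Since $v$ commutes with $u$ and $\hat p_1$, this is the same as Weyl ordering (\ref{rhouv}) in $u,\hat p_1$. With primes denoting $d/du$,
\begin{equation}
\hat\rho=\frac1{2m}\Big[\hat p_1n^2\hat p_1-\frac{\hbar^2}4(n^2)''+m\theta(W\hat p_1+\hat p_1W)+\hat p_2^2\Big]+V(u,v).
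\end{equation}
The operator $\hat\pi=\sqrt n\,\hat p_1\sqrt n$ satisfies
\begin{equation}
\hat\pi^2=\hat p_1n^2\hat p_1-\frac{\hbar^2}4(n^2)''+\frac{\hbar^2}4n'^2,\qquad
\hat\pi\frac Wn+\frac Wn\hat\pi=W\hat p_1+\hat p_1W .
\end{equation}
Hence
\begin{equation}
\hat\rho=\frac1{2m}\Big[\Big(\hat\pi+\frac{m\theta W}{n}\Big)^2+\hat p_2^2\Big]+U-\frac{\hbar^2n'^2}{8m}.
\end{equation}
The map $(T\psi)(Q)=\sqrt{|\kappa|n(u)}\,\psi(u,v)$ is unitary onto $L^2(\mathbb R^2,d^2Q)$. It sends $\hat\pi$ to $-i\hbar\partial/\partial Q_1$ and $\hat p_2$ to $-i\hbar\partial/\partial Q_2-bu$. Therefore
\begin{equation}
T\hat\rho\,T^{-1}=\frac{(-i\hbar\nabla_Q-A)^2}{2m}+U-\frac{\hbar^2m\theta^4h'^2}{32\,n^2},\qquad
A=\Big(-\frac{m\theta W}{n},\,bu\Big),
\label{quantum}
\end{equation}
and the curl of $A$ is the field in (\ref{BU}).

This identity holds on $C_0^\infty(\mathbb R^2)$, which $T$ maps onto itself. The $\hbar^2$ term is bounded when $\deg h\le2$. A Schr\"odinger operator with a smooth vector potential, and a smooth scalar potential bounded from below, is essentially self-adjoint on $C_0^\infty(\mathbb R^2)$ \cite{ls}. Both sides of (\ref{quantum}) thus have unique self-adjoint extensions, and these are unitarily equivalent. This proves the last assertion of Result I.

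Let us give some examples. For constant $h$ the dual field is uniform and the $\hbar^2$ term vanishes, whatever $V_0$ and $V_1$ are. The oscillator with $b=0$ gives $B=m\theta k/n$ and $U=\frac k2(n^2Q_1^2+Q_2^2/n^2)$. This has the frequencies (\ref{freq}), so it is linearly equivalent to the dual of \cite{ban}.

A nonuniform field arises for the Pullen--Edmonds potential \cite{pe},
\begin{equation}
V=\frac k2(x_1^2+x_2^2)+\frac g2x_1^2x_2^2,\qquad k,g>0 .
\end{equation}
Put $n_0^2=1+m\theta^2k$ and $\alpha^2=m\theta^2g$. Then $u=(n_0/\alpha)\sinh\alpha Q_1$ and $n=n_0\cosh\alpha Q_1$, and
\begin{equation}
B=\frac1\theta\Big(n-\frac\kappa n\Big),\qquad
U=\frac{kn_0^2}{2\alpha^2}\sinh^2\alpha Q_1+\frac{\kappa^2Q_2^2}{2m\theta^2}\Big(1-\frac1{n^2}\Big).
\end{equation}

\section{Non-squeezing and the limits of the duality}

We use Gromov's theorem \cite{gromov} in the following form. Let $(X_1,P_1)$ and $(X_2,P_2)$ be the canonical pairs of $\mathbb R^4$. If a ball of radius $r$ is canonically embedded so that $(X_1,P_1)$ stays in a disc of area $\Sigma$, then $\pi r^2\le\Sigma$. The disc may be replaced by a rectangle, since an open rectangle can be mapped onto a disc by an area preserving diffeomorphism. Earlier uses of this theorem in quantum mechanics are described in \cite{gosson}.

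Adding a constant to both hamiltonians does not affect the results, so from now on $V\ge0$.

Consider first the magnetic model. Let $U_R$ and $B_R$ be the maxima of $U$ and $|B|$ on the disc $|Q|\le R$. The vector potential
\[
A_i=-\epsilon_{ij}Q_j\int_0^1 t\,B(tQ)\,dt
\]
has curl $B$ and satisfies $|A|\le RB_R/2$ on this disc. The variables $Q$ and $P=\Pi+A$ are canonical. Suppose that
\[
P_0=\sqrt{2m(E-U_R)}-\tfrac12RB_R
\]
is positive. Then the region $\rho'\le E$ contains the ellipsoid $Q^2/R^2+P^2/P_0^2<1$. A canonical rescaling turns this ellipsoid into a ball of radius $\sqrt{RP_0}$, so
\begin{equation}
w(E)\ge\pi R\Big(\sqrt{2m(E-U_R)}-\tfrac12RB_R\Big).
\label{lower}
\end{equation}
Letting $E\to\infty$ at fixed $R$, and then $R\to\infty$, we find for every magnetic model on the plane that
\begin{equation}
w(E)/\sqrt E\longrightarrow\infty .
\label{plane}
\end{equation}
In particular (a) implies (b). On a Riemannian surface the same argument applies in one fixed coordinate disc, where the metric is comparable to the Euclidean one. It gives
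\begin{equation}
\liminf_{E\to\infty}w(E)/\sqrt E>0 .
\label{surface}
\end{equation}

We turn to the noncommutative model. By (\ref{xy}), a point with $\rho\le E$ satisfies
\begin{equation}
V(x)\le E,\qquad |x-y|\le\ell,\qquad\mbox{where } \ell=|\theta|\sqrt{2mE}.
\end{equation}
Let $a(E)$ be the largest area that the allowed region has within a strip of half width $\ell$,
\begin{equation}
a(E)=\sup_{s\in\mathbb R}\ \mbox{Area}\,\{x:\ V(x)\le E,\ |x_1-s|\le\ell\}.
\end{equation}
We shall prove that
\begin{equation}
w(E)\le\frac{2a(E)}{|\theta|}\le\frac{2S_V(E)}{|\theta|}.
\label{upper}
\end{equation}
Bounds on the Gromov width by the areas of two dimensional slices hold for star-shaped slices \cite{hind} but fail in general \cite{schlenk}. The proof here uses the product structure (\ref{xy}) and needs no assumption on the shape of the allowed region.

Take a canonically embedded ball in $\rho\le E$. Let $K$ be the image of a slightly smaller closed ball, of radius $r$, and let $K_x$ be the projection of $K$ to the $x$ plane. This is a compact subset of $V\le E$. Given $\delta>0$, choose a smooth function $\chi(x)>0$ which equals $1$ near $K_x$, is a Gaussian outside a compact set, and has integral less than $\delta$ over the complement of $K_x$. Put
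\begin{equation}
\tau(s)=\int_{-\infty}^\infty\chi(s,t)\,dt,\qquad G(s)=\int_0^s\tau(s')\,ds',
\end{equation}
and define
\begin{equation}
\xi_1=G(x_1),\quad \xi_2=\frac1{\tau(x_1)}\int_{-\infty}^{x_2}\chi(x_1,t)\,dt,\quad
\eta_1=G(y_1),\quad \eta_2=\frac{y_2}{\tau(y_1)} .
\end{equation}
The maps $x\mapsto\xi$ and $y\mapsto\eta$ are injective, being triangular and strictly increasing. Their Jacobians are $\chi$ and $1$. Near $K$ the variables $\xi,\eta$ therefore have the same brackets (\ref{xy}) as $x,y$. It follows that
\begin{equation}
X_1=\xi_1-\eta_1,\quad P_1=\frac{\xi_2}{\theta},\qquad
X_2=\eta_1,\quad P_2=\frac{\xi_2}\theta-\frac{\eta_2}{\theta\kappa}
\end{equation}
are canonical pairs there, and they give a canonical embedding of $K$ in $\mathbb R^4$.

Now $0<\xi_2<1$, so $P_1$ lies in an interval of length $1/|\theta|$. On $K$ we also have $|x_1-y_1|\le\ell$, whence
\begin{equation}
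|X_1|\le\int_{x_1-\ell}^{x_1+\ell}\tau(s)\,ds\le a(E)+\delta .
\end{equation}
Gromov's theorem gives $\pi r^2\le2(a(E)+\delta)/|\theta|$. Since $\delta$ and the ball were arbitrary, (\ref{upper}) follows.

We can now prove Result II. Combining (\ref{upper}) with (\ref{surface}) gives (ii), and combining it with (\ref{plane}) gives the part of (i) that concerns $V$.

For the part that concerns $U$, we may suppose that $S_U(E)$ is finite for every $E$, since otherwise there is nothing to prove. The Liouville measures of the two models are $d^2x\,d^2p/|\kappa|$ and $d^2Q\,d^2\Pi$. A duality preserves the volume below each energy. Integrating over the momenta gives
\begin{equation}
\frac{2\pi m}{|\kappa|}\int_{-\infty}^ES_V(E')\,dE'=2\pi m\int_{-\infty}^ES_U(E')\,dE' .
\end{equation}
Both area functions are nondecreasing and right continuous. Hence
\begin{equation}
S_V(E)=|\kappa|\,S_U(E),
\label{areas}
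\end{equation}
which completes (i).

For (iii), take $R=\varepsilon E^{1/\beta}$ in (\ref{lower}), with $\varepsilon$ so small that $U_R\le E/2$ at large $E$. Since $RB_R=o(\sqrt E)$, the width is at least a positive constant times $E^{1/2+1/\beta}$. If a dual existed, (\ref{upper}) and (\ref{areas}) would give $w(E)=O(E^{2/\beta})$. These bounds are incompatible for $\beta>2$.

The sharpness follows from sections 2 and 3.
\begin{itemize}
\item The potential $V=V_0(x_1)+x_2^2$ has a dual on the plane for every smooth $V_0\ge0$. By making $V_0$ steep, $S_V(E)/\sqrt E$ can be made to diverge as slowly as one wishes.
\item The potential $V=x_1^2+(1+x_1^4)x_2^2$ has a dual on a strip, and $S_V(E)=O(\sqrt E)$. Thus the conclusion of (ii) cannot be strengthened to that of (i).
\item The excluded value $\beta=2$ in (iii) is attained by the oscillator.
\end{itemize}

\section{Classification of polynomial potentials}

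It remains to show that (b) implies (c). We assume that (c) fails and prove that $w(E)=O(\sqrt E)$.

The degree of $V$ along a direction means its degree on a generic line with that direction. It is even, because $V\ge0$. Suppose first that it is at most two along some direction. After a rotation $V$ has the form (\ref{form}), and $\deg h\ge4$ because (c) fails. By section 3 the model is dual to one on a strip of width $L$, with $U\ge0$. In the gauge $A_1=0$, the variables $(Q_1,\Pi_1)$ form one of two canonical pairs. On $\rho'\le E$ they lie in a rectangle of area $2L\sqrt{2mE}$. Gromov's theorem gives $w(E)=O(\sqrt E)$.

We are left with the case in which {\em $V$ has degree at least four along every direction.} By (\ref{upper}) it is enough to prove that, for a suitable choice of axes,
\begin{equation}
a(E)=O(\lambda),\qquad \lambda=\sqrt E\ge1 .
\label{goal}
\end{equation}
The total area $S_V(E)$ may be much larger than this, or infinite. We estimate $a(E)$ by grouping the roots of $V$ into clusters, a method familiar from the theory of oscillatory integrals \cite{ps}.

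Let $d\ge4$ be the total degree of $V$. Choose the axes so that the coefficient $c$ of $x_2^d$ is nonzero, and write $(s,t)=(x_1,x_2)$. Then
\begin{equation}
V=c\prod_{k=1}^d\big(t-r_k(s)\big),\qquad c>0,
\label{roots}
\end{equation}
and the roots $r_k(s)$ are $O(|s|)$ at infinity. Below, $C$ denotes positive constants independent of $s,t,\lambda$.

If $V\le\lambda^2$, then $t$ is within $C\lambda^{2/d}$ of a root. Any fixed bounded range of $s$ therefore contributes $O(\lambda^{1/2})$ to the area. Negative $s$ is handled by applying the argument to $V(-s,t)$. It thus suffices to consider $s\ge s_0$, with $s_0\ge1$ large.

By Puiseux's theorem, for $s\ge s_0$ each root is a convergent series in descending powers of $s^{1/M}$, for some integer $M$. For such a series $f$, let $\deg f$ be its leading exponent, with $\deg0=-\infty$. The real parts $\phi_j={\rm Re}\,r_j$ are series of the same type.

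Given $(s,t)$, let $\phi$ be one of the $\phi_j$ nearest to $t$, and put $z=|t-\phi(s)|$. For every $k$,
\begin{equation}
|t-r_k|\ge z,\qquad |\phi-r_k|\le z+|t-r_k|\le2|t-r_k| .
\label{near}
\end{equation}
Number the roots so that the exponents $e_k=\deg(\phi-r_k)$ satisfy $e_1\le\dots\le e_d\le1$, and set
\begin{equation}
N_\mu=\sum_{k>\mu}e_k,\qquad 0\le\mu\le d .
\end{equation}
In (\ref{roots}), apply the first inequality of (\ref{near}) to the first $\mu$ factors and the second to the rest. For $s_0$ large enough, this shows that $V\le\lambda^2$ implies
\begin{equation}
z^\mu s^{N_\mu}\le C\lambda^2\qquad\mbox{for every }\mu .
\label{cluster}
\end{equation}
We claim that each of the finitely many series $\phi$ has at least one of the following properties:
\begin{itemize}
\item[(P1)] $N_\mu\ge2$ for some $\mu\ge3$;
\item[(P2)] $N_2>2$;
\item[(P3)] $d=4$ and $e_1=e_2=e_3=e_4=1$.
\end{itemize}

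This claim implies (\ref{goal}). We must integrate the bound on $z$ over an interval in $s\ge s_0$ of length at most $2\ell$, where $\ell$ is a constant multiple of $\lambda$.

In case (P1), (\ref{cluster}) gives $z\le C(\lambda/s)^{2/\mu}$. This is decreasing in $s$ and $2/\mu<1$, so the integral is at most
\[
C\int_0^{2\ell}(\lambda/s)^{2/\mu}\,ds=O(\lambda).
\]
In case (P2), $z\le C\lambda s^{-N_2/2}$, whose integral over all $s\ge1$ is $O(\lambda)$. In case (P3), taking $\mu=0$ and $\mu=4$ gives $s\le C\lambda^{1/2}$ and $z\le C\lambda^{1/2}$. The area is again $O(\lambda)$. Summing over $\phi$ gives (\ref{goal}).

To prove the claim, fix $\phi$ and let $\sigma$ be its coefficient of $s$. Replace $V(s,t)$ by $V(s,t+\sigma s)$. This subtracts $\sigma s$ from $\phi$ and from every root, so the $e_k$ are unchanged. The new polynomial still has degree at least four along every direction. We may thus assume $\deg\phi<1$. Put
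\begin{equation}
\gamma=\max(\deg\phi,0),\qquad 0\le\gamma<1 .
\end{equation}

Give $s$ weight $1$ and $t$ weight $\gamma$, and let $D$ be the weighted degree of $V$. The polynomial contains a monomial of degree at least four in $s$, so $D\ge4$. Weighted degrees add under multiplication, and the factor $t-r_k$ has weighted degree $\max(\gamma,\deg r_k)$. This equals $\max(\gamma,e_k)$, because $\deg\phi\le\gamma$. Therefore
\begin{equation}
D=\sum_{k=1}^d\max(\gamma,e_k)\ge4 .
\label{D}
\end{equation}
Let $\nu$ be the number of indices with $e_k<\gamma$.

Suppose that $\nu\le2$. Then (\ref{D}) gives
\begin{equation}
N_2=D-\max(\gamma,e_1)-\max(\gamma,e_2)\ge D-2\ge2 .
\end{equation}
If $N_2>2$ we have (P2). If $N_2=2$, then $D=4$ and $\max(\gamma,e_1)=1$. Since $\gamma<1$, this forces $e_1=1$. All the $e_k$ then equal $1$ and $d=D=4$, which is (P3).

Suppose instead that $\nu\ge3$. Now (\ref{D}) reads
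\begin{equation}
D=\nu\gamma+N_\nu .
\label{Dnu}
\end{equation}
If $\gamma=0$, then $N_\nu\ge4$ and (P1) holds. If $\gamma>0$, the first $\nu$ roots have the same leading term as $\phi$, say $c_0s^\gamma$ with $c_0\ne0$. Continuing $s$ once around infinity permutes the roots, with their multiplicities. It multiplies this leading term by $e^{2\pi i\gamma}$, which differs from $1$ because $0<\gamma<1$. There are thus at least $\nu$ further roots with $e_k=\gamma$. Every term of $N_\nu$ is at least $\gamma$, so $N_\nu\ge\nu\gamma$. By (\ref{Dnu}), $2N_\nu\ge D\ge4$, and (P1) holds again.

This proves the claim and (\ref{goal}), and completes the proof of Result I.

\section{Concluding remarks}

The duality of \cite{ban} belongs to a much larger family, but it is the only member with rotational symmetry among nonconstant polynomial potentials. By Result I, a central polynomial potential of degree four or more on the noncommutative plane has no magnetic dual. By Result II(i), an ordinary particle in such a potential has no noncommutative dual, whatever its magnetic field. For degree six or more, Result II(ii) shows that a curved configuration space does not provide a magnetic dual either. These conclusions hold however small $\theta\neq0$ may be. The magnetic description found at first order in $\theta$ therefore cannot be completed to an exact duality for these potentials.

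The negative results also exclude every quantum equivalence given by an isomorphism of star product algebras. Suppose that such an isomorphism is linear over formal power series in $\hbar$ and sends $\rho'$ to $\rho+O(\hbar)$. Setting $\hbar=0$ gives an isomorphism of the algebras of smooth functions, which is composition with a diffeomorphism. The term of order $\hbar$ in the commutator shows that this diffeomorphism preserves the brackets, so it is a duality.

When a duality exists, it identifies the hamiltonians and the dynamics but takes $Q$, rather than $x$, as the position. There is thus no conflict with \cite{aca,chow}.

Three questions are not settled here. The obstruction comes from high energies, so it does not address equivalences within a bounded energy range. It does not exclude a coincidence of spectra at one value of $\hbar$ with no classical counterpart. Finally, the potential $(x_1^2+x_2^2)^2$ has $S_V(E)$ of order exactly $\sqrt E$. It has no dual on the Euclidean plane, but our estimates do not decide whether it has one on some other surface.

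\begin{thebibliography}{99}
\bibitem{sw} N. Seiberg and E. Witten, JHEP 9909 (1999) 032.
\bibitem{hooft} G. 't Hooft, Class. Quant. Grav. 16 (1999) 3263.
\bibitem{ban} R. Banerjee, {\em A novel approach to noncommutativity in planar quantum mechanics}, hep-th/0106280.
\bibitem{np} V. P. Nair and A. P. Polychronakos, {\em Quantum mechanics on the noncommutative plane and sphere}, hep-th/0011172.
\bibitem{scholtz} F. G. Scholtz, B. Chakraborty, S. Gangopadhyay and A. Ghosh Hazra, {\em Dual families of non-commutative quantum systems}, hep-th/0502143.
\bibitem{hojman} S. A. Hojman, J. Gamboa and F. M\'endez, {\em Dynamics determines geometry}, arXiv:1204.3281.
\bibitem{gamboa} J. Gamboa, M. Loewe, F. M\'endez and J. C. Rojas, {\em Noncommutative quantum mechanics: the two-dimensional central field}, hep-th/0106125.
\bibitem{aca} C. Acatrinei, {\em Comments on noncommutative particle dynamics}, hep-th/0106141; {\em Lagrangian versus quantization}, hep-th/0212321.
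\bibitem{chow} S. H. H. Chowdhury, {\em From Bopp shifts to toroidal shadows: K-theoretic gap labels in noncommutative quantum mechanics}, arXiv:2603.00524.
\bibitem{dh} C. Duval and P. A. Horv\'athy, Phys. Lett. B479 (2000) 284.
\bibitem{delduc} F. Delduc, Q. Duret, F. Gieres and M. Lefran\c{c}ois, {\em Magnetic fields in noncommutative quantum mechanics}, arXiv:0710.2239.
\bibitem{ls} H. Leinfelder and C. G. Simader, Math. Z. 176 (1981) 1.
\bibitem{pe} R. A. Pullen and A. R. Edmonds, J. Phys. A14 (1981) L477.
\bibitem{gromov} M. Gromov, Invent. Math. 82 (1985) 307.
\bibitem{gosson} M. de Gosson, {\em Symplectic non-squeezing theorems, quantization of integrable systems, and quantum uncertainty}, math-ph/0602055.
\bibitem{hind} R. Hind, {\em Symplectic capacities of domains in $\mathbb C^2$}, math/0510203.
\bibitem{schlenk} F. Schlenk, {\em On a question of Dusa McDuff}, math/0201006.
\bibitem{ps} D. H. Phong and E. M. Stein, Acta Math. 179 (1997) 105.
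\end{thebibliography}

\end{document}
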